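# Transforming Many-Spin Interactions into Boltzmann Machines of Subpolynomial Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a $p$-spin Ising interaction of any strength is exactly the marginal of a Boltzmann machine with finite real couplings and $O(6^{\sqrt{\log_2p}})=p^{o(1)}$ hidden spins. Earlier exact mappings with real couplings use a number that is at least linear in $p$. The construction couples the magnetization to a binary counter and cancels the thermal error of the counter by a short sum built from $q$-factorials. It extends to every permutation-symmetric interaction computed by a small Boolean circuit, and at least $(1-o(1))\log_2p$ hidden spins are necessary for the $p$-spin term. For deep Boltzmann machines, whose visible spins are not coupled to each other, we prove that the optimal number is $(1+o(1))p$. This improves the value $5p-11$ of Yoshioka, Akagi, and Katsura.

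## I. Introduction

The Boltzmann machine (BM) describes a distribution of visible spins by pair couplings and fields in a larger system that contains hidden spins [1]. In physics it serves as a variational wave function [2] and as a tool for Monte Carlo sampling [3]. Since algorithms and Ising hardware are mostly designed for pair couplings, one would like to know how many hidden spins it takes to replace a many-spin interaction without changing the Gibbs distribution.

Yoshioka, Akagi, and Katsura [4] combined the decoration-iteration and star-triangle transformations [5] to map

$$
\pi_p(\boldsymbol\sigma;J)=\exp(J\sigma_1\sigma_2\cdots\sigma_p)\tag{1}
$$

exactly onto a deep Boltzmann machine (DBM) with $5p-11$ auxiliary spins. If couplings within a layer are permitted, their decomposition uses $2p-5$. Rrapaj and Roggero [6] gave an exact mapping with one hidden layer, in which the unwanted lower-order terms are removed by further hidden spins. Complex couplings allow very small gadgets [7], but they do not define a probability distribution in the extended space. We know of no earlier exact mapping of Eq. (1) with real couplings and $o(p)$ hidden spins.

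More is known when exactness at finite temperature is not required. Approximate representations are studied in Refs. [8–10] and low-energy simulations in Ref. [11]. If the hidden spins are minimized over instead of summed over, about $\log_2p$ of them are necessary and sufficient for parity, and $O(\sqrt p)$ suffice for any symmetric function [12,13]. At finite temperature these gadgets leave an error that vanishes only at infinite coupling. Removing it imposes $p+1$ equations, one for each value of the magnetization. A symmetric machine with $N_h$ hidden spins has $O(N_h^2)$ parameters, which suggests a barrier at $N_h\sim\sqrt p$.

In this work, we show that there is no such barrier for Eq. (1). For every $p\ge3$ and every real $J\neq0$, the smallest exact BM satisfies

$$
\log_2p-\log_2\log_2p-O_J(1)\;\le\;N_h^{\rm BM}\;\le\;C\,6^{\sqrt{\log_2p}},\tag{2}
$$

where $C$ is an absolute constant. The upper bound is our main result. Its machine contains a uniform antiferromagnetic coupling among the visible spins, and no sublinear bound is possible without couplings among them. For the layered architecture of Ref. [4] we prove

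$$
p-\log_2(1+\coth|J|)\;\le\;N_h^{\rm DBM}\;\le\;p+3\lceil\sqrt{p+1}\,\rceil-3 .\tag{3}
$$

The upper bound in Eq. (3) is below $5p-11$ for all $p\ge5$, and its leading term is optimal at every fixed $J$.

Section II introduces the transformations and derives both upper bounds. Section III proves the lower bounds, and Sec. IV discusses what remains open. Appendix A inverts a Gaussian kernel, and Appendix B gives the recursion for $q$-factorials from which the subpolynomial size follows.

## II. Algebraic Transformation of Boltzmann Factors

We absorb the inverse temperature into the couplings. A positive function $\pi(\boldsymbol\sigma)$ is *represented* by a BM with $N_h$ hidden spins if

$$
\pi(\boldsymbol\sigma)=\Delta\sum_{\boldsymbol h\in\{\pm1\}^{N_h}}\exp P(\boldsymbol\sigma,\boldsymbol h)\qquad\text{for all }\boldsymbol\sigma,\tag{4}
$$

where $\Delta>0$ and $P$ is a real polynomial of degree at most two. The BM is *unrestricted* if nothing more is demanded. In a DBM the auxiliary spins form a hidden layer and a deep layer, and only visible–hidden and hidden–deep pairs are coupled. The number $N_h$ always counts all auxiliary spins.

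Spins and bits with values $0,1$ are related affinely, so we use whichever is convenient. When represented functions are multiplied, their numbers of hidden spins add. When a visible spin is summed over, it becomes hidden.

We write $n_i=(1-\sigma_i)/2$ and $s=\sum_{i=1}^pn_i$. A *symmetric interaction* is a factor $e^{\Phi(s)}$. Equation (1) is the case $\Phi(s)=J(-1)^s$. The symbol $\mathbb 1[\cdot]$ denotes an indicator.

### A. Transformation techniques

We first introduce expressions that allow negative weights and hard constraints, neither of which is available in Eq. (4). A *signed network of size $S$* for a function $g(\boldsymbol y)$ of bits is an identity

$$
g(\boldsymbol y)=\sum_{\boldsymbol x\in\{0,1\}^u}\;\prod_{a=1}^{v}T_a(\boldsymbol x,\boldsymbol y),\qquad u+v\le S,\quad v\geq1,\tag{5}
$$

in which each real factor $T_a$ depends on at most three bits and satisfies $|T_a|\le2$. These are bounded versions of the exponential sums of Valiant [14]. They obey four rules.

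1. *Products and sums.* Sizes add under multiplication. Summing over one bit of $\boldsymbol y$ increases the size by one.
2. *Circuits.* Substituting the outputs of a Boolean circuit with two-input gates increases the size by two per gate. For each gate, one sums over its output bit and inserts the indicator that this bit is correct. In particular, a condition tested by a circuit can be imposed as an indicator.
3. *Powers.* If $|q|\le1$ and $e=\sum_j2^je_j$ is given in binary, then $q^e=\prod_j(q^{2^j})^{e_j}$ costs one factor per digit.
4. *Tables.* Any function of $\rho$ bits with values in $[-2,2]$ has size $O(2^\rho)$. A decoder with $O(2^\rho)$ gates produces one indicator bit per argument. To each such bit we attach a factor equal to the table entry when the bit is $1$, and equal to $1$ otherwise.

The *chain transformation* converts a signed network into a BM:

> If $g$ has a signed network of size $S$ and $|\epsilon|\le4^{-S}$, then $1+\epsilon g$ is represented by a BM with $O(S)$ hidden spins.

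To prove this, set $\tau_a=T_a/4$ for $a\ge2$ and $\tau_1=\epsilon\,2^u4^v\,T_1/4$. Then $|\tau_a|\le1/2$ and $\sum_{\boldsymbol x}\prod_a\tau_a=2^u\epsilon g$. Introduce spins $d_1,\dots,d_{v-1}=\pm1$ and fix $d_0=d_v=1$. In the expansion of the product below, the sum over $\boldsymbol d$ leaves only the empty and the complete term. Hence

$$
\sum_{\boldsymbol x,\boldsymbol d}\;\prod_{a=1}^v(1+d_{a-1}d_a\tau_a)
=2^{v-1}\sum_{\boldsymbol x}\Big(1+\prod_a\tau_a\Big)
=2^{u+v-1}(1+\epsilon g).\tag{6}
$$

Each factor on the left lies in $[1/2,3/2]$ and involves at most five spins. Its logarithm is a sum of boundedly many Ising interactions of order at most five. Each of these is represented with a bounded number of hidden spins, by Ref. [4] or by Sec. II B 1, which does not use the present subsection. The total is $O(S)$, as claimed.

Equation (6) is the chain decomposition of Ref. [4], with spin products replaced by arbitrary bounded factors.

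### B. Generalized Ising model as Boltzmann machine

#### 1. $p$-spin interaction as DBM

We treat an arbitrary symmetric interaction $e^{\Phi(s)}$. The idea of writing $s$ with two digits in base $r=\lceil\sqrt{p+1}\,\rceil$ comes from the ground-state construction of Ref. [13]. Here it has to be made layered and exact.

The hidden layer consists of bits $h_i$ $(1\le i\le p)$ and $\alpha_j,\beta_j$ $(1\le j<r)$. The deep layer consists of bits $\alpha'_j$ $(1\le j<r)$. Thus $N_h=p+3(r-1)$. Put

$$
H=\sum_ih_i,\quad a=\sum_j\alpha_j,\quad a'=\sum_j\alpha_j',\quad b=\sum_j\beta_j,\quad
\mu=\sum_i(h_i-n_i)^2+\sum_j(\alpha_j-\alpha'_j)^2 .
$$

The integer-valued energy

$$
E=sH+\sum_j(2j-1)(r^2\alpha_j+\beta_j)-2s(ra+b)+2ra'b+(2r^2+1)\mu\tag{7}
$$

has only visible–hidden and hidden–deep couplings. Completing the square gives

$$
\begin{aligned}
E={}&(s-ra-b)^2+r^2\Big[\sum_j(2j-1)\alpha_j-a^2\Big]+\Big[\sum_j(2j-1)\beta_j-b^2\Big]\\
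&+s(H-s)+2rb(a'-a)+(2r^2+1)\mu .
\end{aligned}\tag{8}
$$

Each bracket is nonnegative, and it vanishes exactly when the occupied bits form an initial segment. The second line is at least $\mu$, because $s\le2r^2$ and $2rb\le2r^2$. Therefore, for each $\boldsymbol\sigma$, exactly one auxiliary configuration has $E=0$, and all others have $E\ge1$. In that configuration $s=ra+b$, $\alpha_j=\alpha_j'=\mathbb 1[j\le a]$, and $\beta_j=\mathbb 1[j\le b]$.

Take a trial function $\phi$ on $\{0,\dots,p\}$ and extend it by zero up to $r^2-1$. The triangular system

$$
\sum_{j=0}^{a}\sum_{k=0}^{b}\theta_{jk}=\phi(ra+b)\qquad(0\le a,b<r)
$$

defines numbers $\theta_{jk}$ that are linear in $\phi$. With $\alpha'_0=\beta_0=1$, the polynomial $G_\phi=\sum_{j,k}\theta_{jk}\alpha'_j\beta_k$ respects the layers and equals $\phi(s)$ when $E=0$. Summing over the auxiliary bits, we obtain

$$
\ln\sum e^{G_\phi-\lambda E}=\phi(s)+\varepsilon_\phi(s).\tag{9}
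$$

The remainder depends on $\boldsymbol\sigma$ only through $s$, since the machine is invariant under simultaneous permutations of the $n_i$ and the $h_i$. It is continuous in $\phi$.

Let $\Gamma$ bound $|G_\phi|$ over all configurations and all $\phi$ in the cube $\|\phi-\Phi\|_\infty\le1$. Then $0\le\varepsilon_\phi\le2^{N_h}e^{2\Gamma-\lambda}$. For $\lambda=2\Gamma+N_h\ln2$, the map $\phi\mapsto\Phi-\varepsilon_\phi$ sends this cube into itself. By Brouwer's theorem it has a fixed point, at which Eq. (9) equals $\Phi(s)$ exactly. This proves the upper bound in Eq. (3).

For an unrestricted BM, we may set $h_i=n_i$ and $\alpha'_j=\alpha_j$ from the outset. The same argument then represents every symmetric interaction with $2\lceil\sqrt{p+1}\,\rceil-2$ hidden spins.

#### 2. $p$-spin interaction as unrestricted BM

We now replace the two-digit counter by a binary one with $\ell=\lceil\log_2(p+1)\rceil$ digits. There are too few parameters left for a fixed-point argument, so we construct the correction explicitly.

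It costs nothing extra to treat a larger class. Consider a Boolean circuit with $L$ two-input gates acting on the binary digits of an integer $0\le k<2^\ell$. Let $\boldsymbol z$ be an assignment of the $\ell$ input bits and the $L$ gate outputs. We denote the encoded integer by $k(\boldsymbol z)$, the number of violated gates by $V(\boldsymbol z)$, and the correct assignment for input $k$ by $\boldsymbol z(k)$. Suppose that, up to an additive constant,

$$
\Phi(s)=\Psi(\boldsymbol z(s)),\qquad\Psi(\boldsymbol z)=\sum_aJ_az_a,\tag{10}
$$

with arbitrary real $J_a$. We shall prove that

$$
e^{\Phi(s)}\text{ is represented with }N_h=O\big(L+6^{\sqrt{\log_2p}}\big),\tag{11}
$$

with an absolute implied constant. For Eq. (1) no gate is needed, since $J(-1)^s=J-2Jz_0$, where $z_0$ is the lowest digit of $s$. Thus Eq. (11) contains the upper bound in Eq. (2).

Put $\Lambda=\sum_a|J_a|$ and $F(k)=e^{\Psi(\boldsymbol z(k))}$ for $0\le k<2^\ell$. Let $0<q\le1/2$, with its value to be fixed below. The integer

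$$
U(s,\boldsymbol z)=\big(s-k(\boldsymbol z)\big)^2+V(\boldsymbol z)
$$

is nonnegative and vanishes only for $\boldsymbol z=\boldsymbol z(s)$. Hence the uncorrected counter gives

$$
\sum_{\boldsymbol z}q^{U(s,\boldsymbol z)}e^{\Psi(\boldsymbol z)}=F(s)+B(s),\qquad
B(s)=\sum_{\boldsymbol z:\,U(s,\boldsymbol z)\ge1}q^{U(s,\boldsymbol z)}e^{\Psi(\boldsymbol z)}.\tag{12}
$$

To cancel the error $B$, we look for a function $\delta(\boldsymbol z)$, vanishing unless $V(\boldsymbol z)=0$, such that

$$
\sum_{\boldsymbol z}q^{U(s,\boldsymbol z)}e^{\Psi(\boldsymbol z)}\,[1+\delta(\boldsymbol z)]=F(s)\qquad(0\le s<2^\ell).\tag{13}
$$

In terms of the Gaussian kernel $K_{sk}=q^{(s-k)^2}$, this condition reads

$$
\sum_kK_{sk}F(k)\,\delta(\boldsymbol z(k))=-B(s).
$$

Its solution is $\delta=-qe^{2\Lambda}g$, where

$$
g(\boldsymbol z)=\mathbb 1[V(\boldsymbol z)=0]\sum_{j,\boldsymbol z'}(K^{-1})_{k(\boldsymbol z),j}\;
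\mathbb 1[U(j,\boldsymbol z')\ge1]\;q^{U(j,\boldsymbol z')-1}\,e^{\Psi(\boldsymbol z')-\Psi(\boldsymbol z)-2\Lambda}.\tag{14}
$$

It remains to show that $g$ has a small signed network. Define the $q$-factorial

$$
f(k)=\prod_{j=1}^k(1-q^{2j}).
$$

Appendix A shows that $K$ is invertible and that

$$
(K^{-1})_{kj}=\sum_{i=\max(j,k)}^{2^\ell-1}(-q)^{2i-j-k}\,\frac{f(i)}{f(j)f(k)f(i-j)f(i-k)} .\tag{15}
$$

Appendix B shows that $f$ and $1/f$ on $\{0,\dots,2^\ell-1\}$ have signed networks of size $O(6^{\sqrt\ell})$, uniformly in $0<q\le1/2$.

After Eq. (15) is inserted into Eq. (14), the expression for $g$ has the following ingredients.

- The sums run over $i$, $j$, and $\boldsymbol z'$, which together have $3\ell+L$ bits.
- All indicators, exponents, and arguments of $f$ are computed by a circuit with $O(L+\ell^2)$ gates. Violated gates are counted with $O(L)$ full adders. When an indicator vanishes, the circuit returns zero for the exponents and arguments.
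- The exponents of $\pm q$ are nonnegative integers, so rule 3 applies.
- The last factor of Eq. (14) is $\prod_ae^{J_az'_a-|J_a|}\,e^{-J_az_a-|J_a|}$, a product of one-bit factors in $(0,1]$.
- There are five factors of the form $f^{\pm1}$.

By rules 1–3, $g$ has a signed network of size $S=O(L+6^{\sqrt\ell})$. The bound $S$ depends neither on $q$ nor on the $J_a$, so we are free to choose

$$
q=4^{-S}e^{-2\Lambda}.\tag{16}
$$

Then $1+\delta=1-4^{-S}g$, which the chain transformation represents with $O(S)$ hidden spins.

The other factors in Eq. (13) are elementary. The factor $q^{(s-k(\boldsymbol z))^2}e^{\Psi(\boldsymbol z)}$ is already the exponential of a quadratic polynomial in $\boldsymbol\sigma$ and $\boldsymbol z$. The factor $q^{V(\boldsymbol z)}$ is a product of $L$ positive functions of three bits and needs $O(L)$ hidden spins. Summing over the $\ell+L$ bits of $\boldsymbol z$ and using $\ell\le\log_2p+1$ completes the proof of Eq. (11).

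The visible spins enter only through the counter. The term $-s^2\ln(1/q)$ in the exponent is the antiferromagnetic coupling mentioned in Sec. I, and $\ln(1/q)=O(|J|+S)$ for Eq. (1).

#### 3. Models with many terms

The transformations can be applied to each interaction separately. A generalized Ising model with $T$ terms of order at most $p$ is therefore represented exactly with $O(T\,6^{\sqrt{\log_2p}})$ hidden spins, or by a DBM with $T(p+O(\sqrt p))$ auxiliary spins. The first bound also holds for lattice-gas terms $Jn_1\cdots n_p$, because the condition $s=p$ is tested with $O(\ell)$ gates.

Symmetric terms can share a single counter. Consider the fully connected $p$-spin model on $N$ spins, whose Boltzmann factor is

$$
\exp\Big(J\sum_{i_1<\dots<i_p}\sigma_{i_1}\cdots\sigma_{i_p}\Big).
$$

The exponent is a polynomial of degree $p$ in the total number $s$ of down spins. It is thus an affine function of the binary digits of $s,s^2,\dots,s^p$, which are computed with $O(p^2\log^2N)$ gates. By Eq. (11), the whole model needs only

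$$
O\big(p^2\log^2N+6^{\sqrt{\log_2N}}\big)\tag{17}
$$

hidden spins at any positive temperature. Treating the terms one by one as in Ref. [4] takes $(5p-11)\binom Np$.

## III. Minimal Size of Boltzmann Machine

We set $t=\tanh|J|$ and $\chi=\operatorname{sgn}(J)\,\sigma_1\cdots\sigma_p$, so that $\pi_p\propto1+t\chi$.

### A. Layered machines

The following bound holds for every BM without visible–visible couplings. It is a finite-temperature counterpart of known bounds on mixtures of product distributions [15].

Given $\boldsymbol h$, the visible spins are independent. The normalized distribution is therefore a mixture

$$
2^{-p}(1+t\chi)=\sum_{\boldsymbol h}w_{\boldsymbol h}P_{\boldsymbol h}(\boldsymbol\sigma)
$$

of $2^{N_h}$ product distributions. If $m_i$ are the magnetizations in $P_{\boldsymbol h}$, then

$$
|\langle\chi\rangle_{\boldsymbol h}|=\prod_i|m_i|\le\prod_i\frac{1+|m_i|}2=\max_{\boldsymbol\sigma}P_{\boldsymbol h}(\boldsymbol\sigma).
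$$

No term of the mixture exceeds the whole, so $w_{\boldsymbol h}\max P_{\boldsymbol h}\le2^{-p}(1+t)$. Consequently,

$$
t=\langle\chi\rangle\le2^{N_h-p}(1+t),\tag{18}
$$

which is the lower bound in Eq. (3).

### B. Unrestricted machines

The ground-state bound of Ref. [13] does not apply directly, since the entropy of the hidden spins can exceed $|J|$. We use rational approximation instead, a method familiar from threshold circuits [16].

Let $e_d(x)=\sum_{j=0}^dx^j/j!$. Then [17]

$$
0\le\frac1{e_d(x)}-e^{-x}\le2^{-d}\qquad(x\ge0).\tag{19}
$$

Indeed, for $n>d$ the coefficient of $x^n/n!$ in $e^xe_d(x)$ is $\sum_{j\le d}\binom nj\ge2^d$. This gives $e^x-e_d(x)\le2^{-d}e^xe_d(x)$, which is the upper inequality. The lower one follows from $e_d(x)\le e^x$.

A BM for $\pi_p$ yields an identity

$$
\frac{1+t\chi}2=\sum_{\boldsymbol h}e^{-u_{\boldsymbol h}(\boldsymbol\sigma)}
$$

with polynomials $u_{\boldsymbol h}$ of degree at most two. The left side is below one, so $u_{\boldsymbol h}\ge0$ on all configurations. Choose $d=N_h+\lfloor\log_2(1/t)\rfloor+2$, so that $2^{N_h-d}<t/2$. By Eq. (19), the polynomial

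$$
\Big(\sum_{\boldsymbol h}\frac1{e_d(u_{\boldsymbol h})}-\frac12\Big)\prod_{\boldsymbol h}e_d(u_{\boldsymbol h})
$$

has the sign of $\chi$ everywhere. Its degree is at most $2d\,2^{N_h}$. Every polynomial of degree below $p$ is orthogonal to $\chi$, and hence

$$
2^{N_h+1}\big(N_h+2+\log_2\coth|J|\big)\ge p .\tag{20}
$$

This gives the lower bound in Eq. (2).

### C. Generic symmetric interactions

Some assumption such as the small circuit in Eq. (11) is necessary, as the counting argument of Ref. [12] shows. Let $\nu=\lfloor\log_2(p+1)\rfloor$. Identify the visible spins within groups of sizes $1,2,\dots,2^{\nu-1}$, and fix the remaining ones to $+1$. The resulting BM has $M=\nu+N_h$ spins and $1+M(M+1)/2$ parameters. It must reproduce $2^\nu\ge(p+2)/2$ values of $\Phi$.

A smooth image of a space of lower dimension has measure zero. Almost every $\Phi$ therefore requires $M(M+1)\ge p$, and so

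$$
N_h\ge\sqrt p-\log_2(p+1)-1 .
$$

The $O(\sqrt p)$ bound of Sec. II B 1 is thus of optimal order for generic symmetric interactions, whereas the $p$-spin interaction lies far below it.

## IV. Conclusion and Discussion

We have mapped the $p$-spin interaction exactly onto a BM with finite real couplings and $p^{o(1)}$ hidden spins. For the layered architecture we have determined the optimal size to leading order. Couplings among the visible spins thus change the cost from linear to subpolynomial.

The subpolynomial bound is asymptotic, and its constant is large. For moderate $p$, the machine with $2\lceil\sqrt{p+1}\,\rceil-2$ hidden spins is the smaller one. Both machines contain strong competing couplings, and we make no claim about their efficiency in Monte Carlo simulations.

The two sides of Eq. (2) do not match. The only superpolylogarithmic cost in our construction is that of the $q$-factorial. Signed networks of polylogarithmic size for $f$ and $1/f$, uniform in $q$, would immediately give a polylogarithmic $N_h$. We leave open whether $O(\log p)$ hidden spins suffice, as they do for ground states.

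## Appendix A: Inverse of the Gaussian kernel

The triangular factorization and the inverse of this matrix are known [18]. We derive the form used in Eq. (15).

Put $Q=q^2$ and $(z;Q)_b=\prod_{u=0}^{b-1}(1-zQ^u)$, so that $f(k)=(Q;Q)_k$. The finite $q$-binomial theorem [19] states that

$$
(z;Q)_b=\sum_{i=0}^b(-z)^iQ^{i(i-1)/2}\frac{f(b)}{f(i)f(b-i)} .\tag{A1}
$$

Define a lower triangular matrix with unit diagonal by

$$
W_{ik}=(-q)^{i-k}\frac{f(i)}{f(k)f(i-k)}\qquad(k\le i).
$$

Equation (A1) gives

$$
(WK)_{ij}=(-q)^iq^{j^2}\sum_{k=0}^i(-Q^{-j})^kQ^{k(k-1)/2}\frac{f(i)}{f(k)f(i-k)}
=(-q)^iq^{j^2}(Q^{-j};Q)_i .\tag{A2}
$$

This vanishes for $j<i$. For $j=i$ it equals $f(i)$, because $(Q^{-i};Q)_i=(-1)^iQ^{-i(i+1)/2}f(i)$.

Hence $WKW^{\mathsf T}$ is upper triangular with diagonal entries $f(i)>0$. It is also symmetric, so it equals $D=\operatorname{diag}(f(i))$. Therefore $K^{-1}=W^{\mathsf T}D^{-1}W$, which is Eq. (15).

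## Appendix B: Signed networks for the $q$-factorial

We split the argument into a coarse and a fine part, as in baby-step/giant-step evaluation of $q$-factorials [20]. That method takes roughly $\sqrt k$ arithmetic operations. A signed network can sum over many terms at a cost logarithmic in their number, which allows us to iterate the splitting.

Since $Q\le1/4$, we have $2/3\le1-\sum_{j\ge1}Q^j\le f(k)\le1$. Tables of $f$ and $1/f$ are therefore admissible in rule 4.

Let $\rho=\lceil\sqrt\ell\,\rceil$ and $R=2^\rho$, so that $R^\rho\ge2^\ell$. For $0\le d\le\rho$, we construct networks of size at most $S_d$ for both $f(k)$ and $1/f(k)$ on $0\le k<R^d$. We may take $S_0=1$, because $f(0)=1$.

For $d\ge1$, put $m=R^{d-1}$. Rounding $k$ down or up to a multiple of $m$ gives

$$
f(k)=f(k-b)\,(Q^{k-b+1};Q)_b,\qquad b=k\bmod m,\tag{B1}
$$

$$
\frac1{f(k)}=\frac1{f(k+b)}\,(Q^{k+1};Q)_b,\qquad b=(-k)\bmod m.\tag{B2}
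$$

In each identity the first factor is one of the $R+1$ numbers $f(am)^{\pm1}$ with $0\le a\le R$. By rule 4 it costs $O(R)$.

The second factor has the form $(Q^{c+1};Q)_b$ with $c\ge0$ and $0\le b<m$. By Eq. (A1),

$$
(Q^{c+1};Q)_b=\sum_{i=0}^{m-1}\mathbb 1[i\le b]\,(-1)^i\,q^{2ci+i(i+1)}\,\frac{f(b)}{f(i)f(b-i)},\tag{B3}
$$

where $b-i$ is replaced by zero when $i>b$. The three $q$-factorials on the right have arguments below $R^{d-1}$, so each costs at most $S_{d-1}$.

All integers in Eqs. (B1)–(B3) have $O(\rho^2)$ binary digits, and ordinary addition, comparison, and multiplication produce them with $O(\rho^4)$ gates. The sum over $i$, the sign, and the nonnegative power of $q$ cost a further $O(\rho^2)$. Since $\rho^4=O(2^\rho)$, there is an absolute constant $c_0$ such that

$$
S_d\le3S_{d-1}+c_0R .\tag{B4}
$$

It follows that

$$
S_\rho=O(3^\rho2^\rho)=O\big(6^{\sqrt\ell}\big).
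$$

Only the numerical values of the factors depend on $q$, and their number does not. The bound is therefore uniform in $0<q\le1/2$, as required for Eq. (16).

## References

[1] D. H. Ackley, G. E. Hinton, and T. J. Sejnowski, Cogn. Sci. **9**, 147 (1985).

[2] G. Carleo and M. Troyer, Science **355**, 602 (2017).

[3] L. Huang and L. Wang, Phys. Rev. B **95**, 035105 (2017).

[4] N. Yoshioka, Y. Akagi, and H. Katsura, *Transforming generalized Ising model into Boltzmann machine*, arXiv:1812.05269.

[5] M. E. Fisher, Phys. Rev. **113**, 969 (1959).

[6] E. Rrapaj and A. Roggero, *Exact representations of many-body interactions with RBM neural networks*, arXiv:2005.03568.

[7] G. Carleo, Y. Nomura, and M. Imada, *Constructing exact representations of quantum many-body systems with deep neural networks*, arXiv:1802.09558.

[8] L. Younes, Appl. Math. Lett. **9**, 109 (1996).

[9] J. Martens, A. Chattopadhyay, T. Pitassi, and R. Zemel, Adv. Neural Inf. Process. Syst. **26**, 2877 (2013).

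[10] G. Montúfar and J. Rauh, *Hierarchical models as marginals of hierarchical models*, arXiv:1508.03606.

[11] T. Reinhart and G. De les Coves, *Going deep, reaching further: What can Boltzmann machines efficiently represent?*, arXiv:2610.39731.

[12] M. Anthony, E. Boros, Y. Crama, and A. Gruber, *Quadratization of symmetric pseudo-Boolean functions*, arXiv:1404.6535.

[13] E. Boros, Y. Crama, and E. Rodríguez-Heck, *Compact quadratizations for pseudo-Boolean functions*, J. Comb. Optim. **39**, 687 (2020).

[14] L. G. Valiant, *Completeness classes in algebra*, Proc. 11th ACM STOC, 249 (1979).

[15] G. Montúfar, Kybernetika **49**, 23 (2013); G. Montúfar and J. Morton, arXiv:1206.0387.

[16] R. Paturi and M. E. Saks, Inf. Comput. **112**, 257 (1994).

[17] W. J. Cody, G. Meinardus, and R. S. Varga, J. Approx. Theory **2**, 50 (1969).

[18] J. Pasupathy and R. A. Damodar, *The Gaussian Toeplitz matrix*, Linear Algebra Appl. **171**, 133 (1992).

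[19] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed. (Cambridge University Press, 2004), Chap. 1.

[20] A. Bostan and S. Yurkevich, *Fast computation of the N-th term of a q-holonomic sequence and applications*, arXiv:2012.08656.
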